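# A Finite Test for Dynamic Feedback Linearisation with Four States and Two Controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which control-affine systems with four states and two controls, and which general systems with three states and two controls, are differentially flat. No restriction is placed on the order of the flat output. Apart from elementary cases, the flat systems fall into four classes. Each has a flat output of order at most 2 unless a certain local invariant $\nu$ is an integer, in which case order $2|\nu|$ suffices. Consequently, flatness in these dimensions is decidable for systems with rational coefficients, over the real and over the complex numbers. The main step is a rigidity theorem for Einstein–Weyl structures carried by the solutions of a quasilinear parabolic equation.

*MSC*: 93B18, 93B27, 58A17, 34H05, 12H05.

*Keywords*: Monge problem, flatness, dynamic feedback linearisation, Wünschmann condition, algorithm.

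## 1. Introduction

Vassiliou [19] constructs contact coordinates for any distribution that is locally a partial prolongation of a contact distribution. His paper closes with a harder problem: to recognise the control systems that acquire this form only after a Cartan prolongation. These are the flat systems of [9], those linearisable by endogenous dynamic feedback. The difficulty is that no bound is known on the length of the prolongation.

The problem is solved for one control [4], for affine systems with one more state than controls [6], and for driftless systems with two controls [14]. Recent criteria bound the size of the feedback [11], restrict its form [15], or assume symmetry [7]; see [12] for a current account. The smallest open case is that of affine systems with four states and two controls, or general systems with three states and two controls. Here Pomet [16] characterised the systems with a flat output of order zero. Avanessoff and Pomet [2] reduced higher orders to an infinite list of systems of partial differential equations, and conjectured that none gives anything new.

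We settle this case. Theorem 5.1 classifies the flat systems and bounds the order by a computable invariant, and Theorem 5.2 deduces that flatness is decidable. The conjecture of [2] turns out to be false. Our results hold at generic points and allow flat outputs to depend on time. We do not treat higher dimensions or non-endogenous feedback.

Section 2 defines two transformations, the switch and the reflection. Section 3 shows that they reduce every flat system to an evidently flat one. It starts from the ruled manifold argument of Rouchon and Sluis [17], and from the normal form and generating function of [2]. Section 4 proves the rigidity that makes the test finite. It draws on the Einstein–Weyl geometry of third order equations [5,8,13], on a rescaling argument in the manner of [20], and on a residue argument in the manner of [3]. Section 5 contains the main theorems and the algorithm, and section 6 gives examples.

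## 2. Preliminaries

*2.1. Flat systems.* All objects are analytic germs at generic points, and they are complex until Theorem 5.2. A system $\dot{\mathbf x}=f(t,\mathbf x,\mathbf u)$ with two independent controls is *flat* if there is a pair $z=(z_1,z_2)$ of functions of $t,\mathbf x,\mathbf u,\dots,\mathbf u^{(r)}$ such that $\mathbf x$ and $\mathbf u$ are functions of $t$ and finitely many derivatives of $z$. We call $z$ a *flat output of order* $r$.

The *$z$-order* of a function is the order of the highest derivative of $z$ on which it depends. If $w$ has $z$-order $k-1$, then $\dot w$ is a non-constant affine function of $z^{(k)}$. Hence the set of velocities of a flat system at a given state is ruled by lines.

For a flat system with three states, adjoin to the state a function labelling these lines. The result is an equivalent affine system with four states, so it suffices to study these. The main case is
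$$\Sigma(A,B):\qquad \dot y=p\dot x+A,\qquad \dot p=q\dot x+B,\qquad A_q\ne0. \tag{2.1}$$
Here $A,B$ are functions of $t$ and the state $(x,y,p,q)$, and the controls are $\dot x,\dot q$.

**Lemma 2.1.** *A flat affine system with four states and two controls either has the form (2.1) or has a flat output of order zero.*

*Proof.* Let $\Delta$ be the distribution spanned by the control fields.

Suppose $\Delta$ is integrable, with first integrals $w_1,w_2$. If $\dot w$ has rank two in the other states, then $w$ is a flat output. Rank zero gives a first integral of the system, which flatness forbids. In rank one the velocities $\dot w$ fill a line, so we may take $\dot w_1=f(t,w_1,w_2)$ and $\dot w_2=w_3$. Flatness forces $f_{w_2}\neq0$, and $(w_1,w_4)$ is a flat output.

Suppose the derived bundle $\Delta^{(1)}$ has rank three and is integrable, with first integral $w$. Take $x=\dot w$ as one of the contact coordinates $x,y,p$ on its leaves. Then $\dot y-p\dot x$ is a function of $t$ and the state, and $(w,y)$ is a flat output.

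Otherwise the Engel normal form gives (2.1), except that possibly $A_q=0$. In that case $(x,y)$ is a flat output. ∎

*2.2. The switch.* For fixed $(t,x,y,p)$, the velocities in (2.1) form a surface ruled by the lines $q=\text{const}$. We call $\Sigma$ *quadratic* if this surface is a quadric. Then $A$ is a fractional linear function of $q$, and after a time-dependent contact transformation
$$A=aq+b,\qquad B=\bar Bq^2+b'q+b'',$$
with coefficients independent of $q$. Put $\tilde p=p-a/\bar B\in\mathbb P^1$. The quadric takes the form
$$a\,(p-\tilde p)\,\dot p=(\dot y-p\dot x-b)(\dot y-\tilde p\dot x-\tilde b)+e.$$

We call $\Sigma$ *terminal* if $\tilde p$ is independent of $p$. Otherwise the second ruling of the quadric defines another non-terminal quadratic system, the *switch* of $\Sigma$. It interchanges $p$ and $\tilde p$, and
$$\tilde a\,d\tilde p=-a\,dp. \tag{2.2}$$

**Lemma 2.2.** *A terminal system has a flat output of order zero.*

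*Proof.* Choose $x,y$ so that $\tilde p=\infty$, that is, $\bar B=0$. Let $h(t,x,\dot x,y,p)$ be a non-trivial first integral of $\Gamma=a\partial_y+(b'+\dot x)\partial_p$. Then $\dot h$ is independent of $q$. The coefficient of $\ddot x$ in $\Gamma\dot h$ is $-h_p\neq0$. So $h$, $\dot h$ and the derivatives of $x$ determine $y$ and $p$, and $(x,h)$ is a flat output. ∎

*2.3. The reflection.* Given a function $F(t,x,y,p,q)$, put
$$X=\partial_x+p\partial_y+q\partial_p+F\partial_q,\qquad \psi=XA-B,\qquad \xi=\tfrac13F_q,\qquad P=3X\xi-3\xi^2-F_p.$$
Let $M$ be the solution space of $y'''=F$, with $t$ as a parameter. Its tangent vectors are the Jacobi fields, that is, the solutions of the linearised equation.

Each state lies on one solution $m\in M$. Along a trajectory, the time derivative of this solution is a function $v(\cdot)$ lying in an affine space over $T_mM$. Equations (2.1) say that $v$ lies on the line
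$$L_x=\{v(x)=A,\ v'(x)=B\}.$$

**Lemma 2.3.** *The lines $L_x$ lie on a smooth quadric for every $m$ if and only if $\psi\ne0$ and*
$$F_y=X^2\xi-3\xi X\xi+\xi^3+\xi P-\tfrac12XP, \tag{2.3}$$
$$X^3A=F_t+F_yA+F_pXA+F_qX^2A, \tag{2.4}$$
$$X\psi=\xi\psi. \tag{2.5}$$
*The second ruling then defines the system $\Sigma(A,B+2\psi)$.*

*Proof.* The direction of $L_x$ is the Jacobi field with a double zero at $x$. These directions span $T_mM$, so the quadric has a centre $v_0$. The plane $v(x)=A$ is tangent to the quadric at the point at infinity of $L_x$, so it contains $v_0$. Hence $A=v_0$ along the solution, which is (2.4), and
$$L_x=\{v_0+j:\ j(x)=0,\ j'(x)=-\psi\}.$$

Equation (2.3) is Wünschmann's condition for the directions to lie on a quadratic cone. If $Xh=\xi h$, it says that the Jacobi fields are $h$ times the kernel of
$$\mathcal L=X^3+PX+\tfrac12XP.$$
This kernel consists of the functions $w(u)/u_x$, where $u$ is a projective parameter along the solution and $w$ is a quadratic polynomial. On $L_x$ the discriminant of $w$ equals $(\psi/h)^2$. It is independent of $x$ exactly when (2.5) holds. These steps are reversible, and the second ruling is the image of the first under symmetry about $v_0$. ∎

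We call $\Sigma(A,B+2\psi)$ the *reflection of $\Sigma$ along $F$*. Let $c$ be the value of $F$ for which $\psi=0$, and let $C$ be the corresponding field $X$. Then $\psi=A_q(F-c)$, and a reflection replaces $c$ by $2F-c$. When $A=aq+b$, the system is quadratic exactly when $c$ is a polynomial of degree at most two in $q$.

Switches and reflections will be called *moves*. A move is its own inverse, and the new state is a function of $t$ and the old state and controls. So a move preserves flatness, and raises the order of a flat output by at most one.

## 3. Reduction of flat systems

**Theorem 3.1.** *The system (2.1) is flat if and only if finitely many moves carry it to a terminal system. If its state has $z$-order $k$, then at most $k$ moves are needed.*

*Proof.* Sufficiency follows from Lemma 2.2. For necessity, suppose $\Sigma$ is not terminal. We find a move that lowers $k$; since four independent functions need $k\geq1$, this proves the theorem.

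Comparing coefficients of $z^{(k+1)}$ in (2.1) shows that $dy=p\,dx$ and $dp=q\,dx$ when $z^{(k)}$ alone varies.

Suppose first that $x$ is independent of $z^{(k)}$. Then so are $y$ and $p$, while $q$ is not. As $z^{(k)}$ varies, $(\dot x,\dot y,\dot p)$ describes a line transverse to the ruling $q=\text{const}$. The velocity surface is thus doubly ruled and not a plane, so it is a quadric. The label of the second ruling has $z$-order less than $k$, and the switch lowers $k$.

Now put $\partial_n=\partial/\partial z_1^{(k+n)}$, and suppose that $\chi=\partial_0x\ne0$. Then
$$y=U(t,z,\dots,z^{(k-1)},x),\qquad p=U_x,\qquad q=U_{xx}.$$
Put $F=U_{xxx}$ and $X=\partial_0/\chi$. We claim that $F$ depends only on $t$ and the state.

Granting the claim, the solution $m=U(\cdot)$ of $y'''=F$ has $z$-order less than $k$. Its velocity $v$ describes a line transverse to the $L_x$ as $z^{(k)}$ varies. So the $L_x$ sweep out a doubly ruled surface, which is a smooth quadric, and the reflection along $F$ lowers $k$.

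It remains to prove the claim. If $\psi=XA-B$ vanishes, then $F=c$. So assume $\psi\neq0$. Put $B_n=v^{(n)}(x)$. Then $B_0=A$, $B_1=B$, and
$$B_2=\mu:=\dot q-F\dot x,\qquad B_{n+3}=\tfrac{d}{dt}X^nF-\dot x\,X^{n+1}F. \tag{3.1}$$
With $U^*=\partial U/\partial z_1^{(k-1)}$ we have $XB_n=B_{n+1}+\partial_x^nU^*/\chi$. In particular $U^*=\chi\psi$. Putting $w=U^*_x/U^*$, we get
$$XB_n=B_{n+1}+\psi\,(X+w)^n1,\qquad w=(XB-\mu)/\psi. \tag{3.2}$$
Let $\zeta=U^*_{xx}/\chi$. It equals both $X\mu-B_3$ and $\psi(Xw+w^2)$. Eliminating $X\mu$ gives
$$2\zeta=(\dot x+R_1)XF-\dot F+R_0, \tag{3.3}$$
where $R_0,R_1$ depend only on $t$, the state, $F$ and $\mu$.

Define the *height* of a function or 1-form as the largest $i$ for which it involves $x^{(i)}$ or $q^{(i)}$; for a form, only the differentials are counted. Let $L$ be the height of $F$. We must show that $L=0$.

*Suppose $L=1$.* The field $\partial_1$ annihilates $F$, $\mu$ and the state, but not $\dot x$. So $\mu$ is a function of $t$, the state and $F$. By (3.2), every $B_n$ is then a function of $t$, the state and the $X^iF$. The $X^iF$ have $z$-order at most $k$, hence bounded height. Equation (3.1) fails for one of greatest height.

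*Suppose $L\ge2$.* Let $\eta$ be a 1-form of height $n\geq2$, with coefficients of height at most $L$, that annihilates $\partial_n$ and $\partial_{n-1}$. Since $\eta(\partial_n)=0$, its top part is a multiple of $dq^{(n)}-F\,dx^{(n)}$. From $[\partial_n,d/dt]=\partial_{n-1}$ we find
$$\partial_{n-1}q^{(n)}-F\,\partial_{n-1}x^{(n)}=\chi(\zeta+n\dot F).$$
So $\zeta+n\dot F$ has height at most $L$. Taking $\eta=dF$ shows that $\sigma=\zeta+L\dot F$ has height at most $L$. Since $\dot F$ has height $L+1$, every such $\eta$ has $n=L$.

For a suitable $\alpha$, the form $d\sigma-\alpha\,dF$ has height less than $L$. It annihilates all $\partial_i$ with $i\ge2$, so its height is at most 2. Hence $\sigma$ is a function of $t$, the state, $F$, $\mu$, $\dot x$ and $\mu'=\ddot q-F\ddot x$. When $L=2$ the variable $\mu'$ is omitted.

The field $\partial_1/\chi$ sends $\dot x$ to $1$, $\mu'$ to $2\dot F+\zeta$, and $\sigma$ to $L\,XF$. By (3.3),
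$$\sigma_{\mu'}\big(\sigma+(2-L)\dot F\big)+\sigma_{\dot x}=L\,\frac{2\sigma+(1-2L)\dot F-R_0}{\dot x+R_1}.$$
The coefficient of $\dot F$ shows that $L\ne2$ and that $\sigma_{\mu'}=\gamma/(\dot x+R_1)$, with $\gamma=L(2L-1)/(L-2)$. The coefficient of $\mu'$ then gives $\gamma=2L+1$. Together these force $L=-1$, which is absurd. ∎

## 4. Rigidity of reflections

Theorem 3.1 is not yet a test. Each reflection requires a solution of (2.3)–(2.5), and the number of moves is unbounded. In this section we control both.

Throughout, $A=aq+b$ and $F$ defines a reflection. A numerical subscript on $\xi,P,J,I,Y,\Phi$ or $a$ denotes a derivative along $X$; thus $\xi_2=X^2\xi$.

*4.1. A frame.* Put $V=\psi\partial_q$ and
$$V'=[X,V]=-\psi\partial_p-2\xi V,$$
$$V''=[X,V']=\psi\partial_y+\xi\psi\partial_p+(F_p-2\xi_1+4\xi^2)V.$$
By (2.3), $[X,V'']=-PV'-\frac12P_1V$. Define
$$G=\psi_q,\qquad Y=XG,\qquad I=V\xi=\tfrac13\psi F_{qq},\qquad \Phi=VI-GI=\tfrac13\psi^2F_{qqq}.$$
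Differentiating (2.5) and the definition of $P$ with respect to $q$ gives $V'\log\psi=Y-I$ and $VP=3I_1$. The first bracket below follows directly, and the others by applying $\operatorname{ad}X$:
$$\begin{aligned}
[V,V']&=GV'-(Y+I)V,\\
[V,V'']&=GV''-IV'-(Y_1+I_1)V,\\
[V',V'']&=(Y-I)V''+(I_1-Y_1)V'+(\tfrac12VP_1-I_2-PI-\mathcal LG)V.
\end{aligned} \tag{4.1}$$
Apply the first bracket to $\log\psi$. Also apply $\operatorname{ad}X$ to the third and compare coefficients of $V'$. This gives
$$VY-V'G=\Phi-GI,\qquad VP_1=6I_2-4\mathcal LG. \tag{4.2}$$

**Lemma 4.1.**

(a) *Along each solution $a=f(u)/u_x^2$, with $f$ a polynomial of degree at most four.*

(b) *$\mathcal LG=0$.*

(c) *If $a_p=0$, then $P$ depends only on $t$ and $x$.*

(d) *If $a=n(t,x,y)/p$, then $F$ is quadratic in $q$.*

*Proof.* Use $(t,m,u)$ as coordinates, so that at fixed $t$ the state space is an open subset of $M\times\mathbb P^1$. We have $dy-p\,dx=\psi\vartheta/u_x$, where $\vartheta$ is a 1-form on $M$ quadratic in $u$. Also
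$$K:=u_xV=k(u)+g\,\partial_u,$$
where $k(u)$ is a vector field on $M$ quadratic in $u$. The function $g$ is determined by the condition that $K$ preserve $\ker\vartheta$. Hence $g$ and the factor $\lambda$ in $L_K\vartheta=\lambda\vartheta$ are polynomial in $u$. Since $\partial_q$ preserves $dy-p\,dx$, we have $K\log(\psi/u_x)=-\lambda$.

(a) By (2.4) we may choose the coordinates $m$ so that $\partial_ty=A$ at fixed $(m,x)$. Then
$$a=\partial_q(\partial_ty)=-[\partial_t,\partial_q]y=-\vartheta(k_t)/u_x^2.$$

(b) The fields $\partial_u$, $K$, $[K,\partial_u]$ form a frame of $\ker\vartheta$, and $Kx=0$. Therefore $x_u=(a/f)^{1/2}$ satisfies a second order linear equation along $K$, with coefficients holomorphic for all finite $u$. As $Ka=0$, so does $f^{-1/2}$. Thus $f$ cannot have an isolated zero on an orbit of $K$, and $K\log f=2K\log u_x$ is holomorphic.

It follows that $GX=(K\log\psi)\,\partial_u$ is holomorphic for finite $u$. The same argument applies with the parameter $1/u$. So $GX$ is a holomorphic vector field on $\mathbb P^1$, which is (b).

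(c), (d) Modulo $K$,
$$-\psi\partial_p=[\partial_u,K]-(K\log u_x)\partial_u.$$
So the foliation spanned by $\partial_q,\partial_p$ extends regularly to $M\times\mathbb P^1$, transversally to $\partial_u$. Its local first integrals provide point coordinates $x,y$ near every point. In each such chart $a=fx_u^2$ is a holomorphic function of $(x,y,p)$, and $\psi$ is holomorphic and nowhere zero.

In both cases $1/a$ is a polynomial of degree at most two in $p$. This property is invariant under point transformations, so it holds in every chart. Write $a=n(x,y)/Q(p)$, where the coefficients of $Q$ are holomorphic and have no common factor. Since $a$ is holomorphic, $Q$ vanishes nowhere.

In case (c), $Q$ is a square, whose root defines the foliation $dx=0$ of the original chart. This foliation is therefore everywhere transverse to the lines $\{m\}\times\mathbb P^1$, and it identifies them biholomorphically. So we may take $u=u(t,x)$, and $P$ is twice the Schwarzian derivative of $u$.

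In case (d), the function $\psi^2\operatorname{disc}(Q)/Q^2$ is independent of the chart and holomorphic. It is therefore constant on each line. In the original chart it equals $(\psi/p)^2$, so $F_q=3\xi=3q/p$. ∎

By (b), $G=\omega(V)$ for a 1-form $\omega$ on $M$. By (4.1) and (4.2), $\Phi=d\omega(V,V')$. Hence
$$d\omega(V,V'')=\Phi_1,\qquad d\omega(V',V'')=\Phi_2+P\Phi,\qquad \mathcal L\Phi=0. \tag{4.3}$$

*4.2. An estimate.* Now suppose that $\Sigma$ is quadratic. Let $\mathbb F$ be the algebraic closure of the field of meromorphic germs in $(t,x,y,p)$. Put
$$\varphi=F-c=\psi/a,\qquad J=3\xi_1-P,\qquad R=\mathbb F[q,\varphi,\varphi^{-1}].$$
Valuations are written multiplicatively, and $\sim$, $o$, $O$ refer to them. We use the following fact [1, Chapter 6]. If a derivation of a valued field of residue characteristic zero satisfies $|Df|\le|f|$ for all $f$, it does so on every algebraic extension.

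**Lemma 4.2.** *The ring $R[\xi,\xi_1,\xi_2,J]$ is closed under partial differentiation and is finite over $R[\xi]$.*

*Take a valuation trivial on $\mathbb F$ with $1\le|q|^2\le|\varphi|$, and put $\Lambda=\max(|\xi|,|\varphi|^{1/2})$. Then $|\xi_1|,|J|\le\Lambda^2$ and $|\xi_2|\le\Lambda^3$. If $|\xi|^2>|\varphi|$, then*
$$\begin{gathered}\varphi_q\sim3\xi,\qquad \varphi_p\sim-3\xi^2,\qquad C\varphi\sim-2\xi\varphi,\qquad C\xi\sim-\xi^2,\\ \varphi\xi_q=o(\xi^2),\qquad \varphi\xi_p=o(\xi^3).\end{gathered} \tag{4.4}$$

*Proof.* Give $q,\varphi,\xi_n,P_n$ the weights $1,2,n+1,n+2$. In a relation of weight $n$, the sign $\equiv$ means equality up to monomials in the $\xi_i,P_i$ of weight $j<n$ whose coefficients lie in $R$ and have weight at most $n-j$. Such relations may be differentiated along $X$ and $V$. Derivatives of $a$ contribute only omitted terms, so we may put $a=1$ in them.

Let $g_i=V^{(i)}\log\psi$, where $V^{(i)}=(\operatorname{ad}X)^iV$. Then $V^{(i)}\xi=Xg_i-g_{i+1}$, and
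$$g_0\equiv3\xi,\qquad g_1\equiv-3\xi^2-J,\qquad g_2\equiv F_y+4\xi J-6\xi\xi_1.$$
By (2.3), $F_y=-\frac12\xi_2+\xi^3-\xi J+\frac12J_1$. In particular
$$I\equiv3\xi_1+3\xi^2+J,\qquad V'\xi\equiv-J_1-F_y-4\xi J.$$

Let $T=\partial_t+A\partial_y+B\partial_p+(CB)\partial_q$. Equations (2.4) and (2.5) give
$$T\log\varphi\equiv\tau:=\xi_1+\xi^2-J,\qquad C\log\varphi\equiv-2\xi,\qquad T\xi\equiv X\tau+3\xi\tau-F_y.$$
The bracket $[C,T]$ is $\partial_q$ times a quartic in $q$, so $C\tau+2T\xi\equiv0$. Since $C=X-V$ and $V\tau=I_1+2V'\xi+2\xi I$, this reduces to $J_1\equiv0$.

By Lemma 4.1(a), $a$ is annihilated by the symmetric square of $\mathcal L$, whose constant term is $P_3+4PP_1$. Together with Lemma 4.1(b), we have
$$J_1\equiv0,\qquad \xi_3+P\xi_1+\tfrac12P_1\xi\equiv0,\qquad P_3+4PP_1\equiv0. \tag{4.5}$$
So the ring is closed under $X$ and $V$, hence under their brackets, and also under $T$.

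The formulas for $V^{(i)}\xi$ now give
$$V\xi_1\equiv\tfrac52\xi_2+6\xi\xi_1+\xi^3+3\xi J,$$
$$V\xi_2\equiv I_2-\tfrac32\xi_3-\tfrac32\xi\xi_2-6\xi_1^2+6J\xi_1+3\xi^2J+J^2.$$
But $VJ_1\equiv0$ and (4.2) give $V\xi_2\equiv2I_2$. Using (4.5), we obtain
$$3\xi\xi_2-6\xi_1^2-6J\xi_1-12\xi^2J-4J^2\equiv0. \tag{4.6}$$

The leading parts of $X$ and $V$ are polynomial vector fields on $\mathbb C^4$, with coordinates $\xi,\xi_1,\xi_2,J$. Let $Z$ be the common zero set of the left sides of (4.5) and (4.6) and of all their derivatives along these two fields. We show that on $Z$
$$J=0,\qquad \xi_1=-\xi^2,\qquad \xi_2=2\xi^3. \tag{4.7}$$
Follow an orbit of $X$ in $Z$, with parameter $s$. Along it $J$ is constant. By (4.5), $P$ is either constant or $-3$ times a Weierstrass function, possibly degenerate.

If $P$ is constant, then $\xi_2=0$ and $P\xi_1=0$. Were $\xi_1\neq0$, the coefficient of $s^2$ in (4.6) would give $J=0$ and so $P\ne0$. Hence $\xi_1=0$, and $J(J+3\xi^2)=0$.

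Otherwise we may assume that $\xi=1/s+\cdots$. The second equation of (4.5), and (4.6), read
$$\tau''=\tfrac12\xi\tau'-\xi'\tau,\qquad \tfrac32\xi\tau'+3\xi^2\tau=8J^2+9J\tau+3\tau^2.$$
The first of these has exponents $2$ and $-\frac12$. It gives $\xi=1/s+Js/3+O(s^3)$ and $\tau=\gamma s^2+O(s^5)$. The second then gives $6\gamma=8J^2$ and $J\gamma=0$. So $J=\tau=0$, which is (4.7).

Near a point of the first kind with $\xi\ne0$, the set $Z$ therefore lies in $\{\xi_1=0\}$. Invariance under $V$ gives $\xi^2+3J=0$, contradicting $J(J+3\xi^2)=0$. This proves (4.7).

By the Nullstellensatz, some powers of $J$, $\xi_1+\xi^2$ and $\xi_2-2\xi^3$ are $\equiv0$. Finiteness and the bounds follow. Substituting (4.7) in the formulas above gives (4.4). ∎

*4.3. Leading coefficients.* Write $c=\bar c\,q^2+\cdots$. The terms of highest degree in $q$ in (2.3)–(2.5) are the same equations for the *model*
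$$A=a(p)q,\qquad c=\bar c(p)q^2,\qquad F=F(p,q),$$
in which $t,x,y$ are frozen parameters.

Suppose the model has a solution $\bar F(p)q^2$, where we allow $\bar F=\bar c$. We call $\Sigma$ *resonant* if the linearised model equations have a non-zero solution $\delta(p)q^{2-\kappa}$ in which $\kappa$ is not a negative rational number.

**Lemma 4.3.** *If $\bar F$ exists, it is determined by $a$. In suitable point coordinates there are a parameter $s$, a polynomial $\ell(s)$ of degree at most two, and a function $\nu(t,x,y)$ such that either*
$$\text{(I)}\ \ p=s,\ \ a\,dp=\ell\,ds,\qquad\text{or}\qquad\text{(II)}\ \ p=s^2,\ \ a\,dp=\ell\,ds/s^2,$$
*and*
$$(\bar c-\bar F)\,dp=\frac{\nu\,ds}{\ell},\qquad \frac{dp}{p-\tilde p}=\frac{d\ell+\nu\,ds}{\ell}. \tag{4.8}$$
*Up to a common factor of $(\ell,\nu)$, and a translation of $s$ in type (I), resonance occurs only in the following cases:*

(α) *type (I) with $\ell=1$ and $\nu=0$;*

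(β) *type (I) with $\ell=s$ and $\nu\notin\mathbb Z$;*

(γ) *type (II) with $\ell=s$.*

*Proof.* Put $H=xp-y$, so that $H_{pp}=1/q$. The equation $y'''=\bar Fq^2$ becomes linear, with solutions $1,p,h(p)$. Condition (2.3) says that these lie on a conic. So we may take $(p,h)=(s,s^2/2)$ or $(s^2,s)$.

Condition (2.4) says that the flow $H_t=-a/H_{pp}$ preserves the solutions. That is, $a/h_{pp}$ is quadratic in $s$. This gives (I) and (II). The form $a\,dp$ has one singular point on the $p$-line in type (I) and two in type (II). These points determine the conic, and hence $\bar F$.

Condition (2.5) makes $a(\bar F-\bar c)$ a multiple of $h_{pp}^{4/3}$. Together with $\bar B=a_p+a\bar c$, this gives (4.8).

Put $\rho=H_{pp}/h_{pp}=\mathcal DH$, where $\mathcal D$ is $\partial_s^2$ in type (I) and $\partial_s-s\partial_s^2$ in type (II). A perturbation with exponent $\kappa$ can be written $\rho_s=\epsilon S'(s)\rho^{1+\kappa}$. For $\kappa\ne-1$, the linearisation of (2.3) is $S'''=0$ in type (I), and $S'''+3(S'/s)'=0$ in type (II). The linearisations of (2.4) and (2.5) are
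$$\mathcal D(\ell S)+(1+\kappa)(\mathcal D\ell)S=\text{const},\qquad (\ell S')'=\tfrac13(4+\kappa)\nu S'.$$

In type (II), $S'$ is a combination of $s$ and $s^{-3}$, and the last equation forces $\ell\propto s$.

In type (I) there are three cases. If $\deg\ell=2$, the first displayed equation gives $\kappa=-4$ or $-7$. If $\ell=s$, it gives $S''=0$, and then $(4+\kappa)\nu=3$; for integer $\nu$ this makes $\kappa$ a negative rational. If $\ell=1$, the last equation gives $(4+\kappa)\nu=0$. ∎

**Proposition 4.4.** *If a quadratic system has a reflection, then its model has a solution $\bar Fq^2$. If the system is not resonant, the reflection is unique, and $F=\bar Fq^2+\cdots$ is a quadratic polynomial in $q$.*

*Proof.* By Lemma 4.2, the differential field $\mathcal K$ generated by $F$ is finite over $\mathbb F(q,\varphi,\xi)$. Let $d\le2$ be its transcendence degree over $\mathbb F(q)$. Equation (2.5) reads
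$$aC\psi+\tfrac23\psi\psi_q=\tfrac13ac_q\psi. \tag{4.9}$$

*The case $d=0$.* The term $\psi\psi_q$ cannot be balanced at a finite pole of $\psi$, nor if $\psi$ grows faster than $q^2$. So $F$ is integral over $\mathbb F[q]$. Each of its branches at $q=\infty$ has the form $\bar Fq^2+o(q^2)$, where $\bar Fq^2$ solves the model.

The leading term of the difference of two such branches is a resonance with $\kappa>0$. Without resonance there is only one branch. Then $F$ is a polynomial, and no other algebraic solution exists.

*The case $d=2$ is impossible.* Here $\beta=\varphi_{qqq}\neq0$. The minimal polynomial of $\beta$ has coefficients in $R[\xi]$. Expand its roots at $\xi=\infty$, with $q$ and $\varphi$ fixed, and take a root $\beta\sim h\xi^r$ with $r$ maximal. Since $\varphi^2\beta$ has weight 3, Lemma 4.2 gives $r\le3$.

The same lemma gives $\beta=O(\varphi^{-1/2})$ when $|\xi|^2=|\varphi|>1$. So each coefficient of a power of $\xi$ in the non-leading coefficients of the minimal polynomial tends to zero as $\varphi\to\infty$. Now $h\neq0$ is a root of a monic polynomial formed from these coefficients. Hence $h_\varphi\ne0$.

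Differentiate (4.9) four times with respect to $q$. Up to terms that are $o(\xi^{r+2})$,
$$C\beta_q+4\beta_p+\tfrac23(\varphi\beta_{qq}+5\varphi_q\beta_q)=0.$$
By (4.4), the coefficient of $\xi^{r+2}$ is $3(5-r)h_\varphi$. This is a contradiction.

*The case $d=1$ implies resonance.* Take a valuation trivial on $\mathbb F$, with $|q|>1$, for which $W=\varphi/q^2$ has transcendental residue. The residue field is the function field of a curve over $\mathbb F$. We also consider the composite of this valuation with each point of the curve at which $W$ has a pole.

For all these valuations $|\xi|^2\le|\varphi|$. To see this, suppose otherwise, and regard $\xi$ as a function of $(t,x,y,p,q,\varphi)$. At fixed $\varphi$, the field $C$ multiplies values by at most $|q|$. So the estimates for $C\varphi$ and $C\xi$ in (4.4) give $\varphi\,\partial_\varphi\xi\sim\xi/2$. For the first valuation this contradicts $\varphi\xi_q=o(\xi^2)$. At a pole of $W$ it says that $\xi/q$ has half the order of $W$, that is, $|\xi|^2=|\varphi|$.

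By Lemma 4.2, the derivations
$$D_0=q\partial_q,\qquad \partial_p,\qquad q^{-1}\partial_x,\qquad q^{-1}\partial_y,\qquad q^{-2}\partial_t$$
therefore act on the curve. At each pole of $W$ we have $D_0W=\varphi_q/q-2W\sim-2W$. There the 1-form dual to $D_0$ has a simple pole with positive rational residue.

By the residue theorem, this form has a pole $o$ that is not of this kind. At $o$ the function $W$ is finite. In a local parameter $\lambda$,
$$D_0\lambda=-\kappa_0\lambda+O(\lambda^2),$$
where $\kappa_0$ is not a negative rational number.

Since $\partial_p$ commutes with $D_0$, we have $\partial_p\lambda=O(\lambda)$ and $\partial_p\kappa_0=0$. Each of the last three derivations $D$ satisfies $[D_0,D]=-wD$, with $w=1$ or $2$. If $D\neq0$ has order $m$ at $o$, then $\kappa_0(m-1)=w$, so $m\geq2$. These three derivations therefore do not affect leading terms at $o$.

Consequently $(\bar c+W(o))q^2$ solves the model. The leading term of $(W-W(o))q^2$ solves the linearised model, with $\kappa$ a positive integer multiple of $\kappa_0$. So $\Sigma$ is resonant. ∎

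*4.4. The exceptional systems.* Case (β) will not arise, and Lemma 4.1(d) covers case (γ). In case (α) there is a real exception.

Put $\mathcal H=yq-\frac23p^2$. The cubics with a double root,
$$y=\alpha r^2+\beta r^3,\qquad r=x-x_1,$$
satisfy $qr^2-4pr+6y=0$ and $\mathcal H=-\frac23\alpha^2r^2$. Let $r_\pm$ be the two roots of this quadratic. The cubics then solve $y'''=F_\pm$, where
$$F_\pm=\frac{pq}{3y}+\frac{\psi_\pm}{y},\qquad \psi_\pm=\frac{2\mathcal H}{r_\pm}.$$
We call a system *exceptional* if in suitable coordinates
$$A=\mathcal H+ep+(\mu-\tfrac32e_x)y,\qquad c=2F_+-\frac{pq}{3y}, \tag{4.10}$$
where $\mu=\mu(t)$ and $e(t,x)$ is quadratic in $x$.

The Jacobi fields of the family are $r$ times the quadratics, and both $A$ and $\psi_+$ are among them. So (4.10) is the reflection along $F_+$ of the terminal system with $c=pq/(3y)$.

**Proposition 4.5.** *Suppose that $a_p=0$ and that $c$ is affine in $q$. Then every reflection of $\Sigma$ is terminal or exceptional.*

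*Proof.* If $I=0$, then $F$ is affine in $q$ and the reflection is terminal. Assume $I\neq0$.

Lemma 4.1(c) gives $3I_1=VP=0$. Also $VG=3aI$, so $VY+V'G=3a_1I$. Using (4.2), apply $[V,V']$ to $G$:
$$\tfrac13\psi^3F_{qqqq}=V\Phi-2G\Phi=N:=3a_1\Phi-6a\Phi_1+9aI^2. \tag{4.11}$$

*Case 1: $a_y=0$.* We show that this case cannot occur. Choose $x$ so that $a=1$. Then $VY=\frac12(\Phi-GI)$.

Apply $[V,V']$ to $I$, and $X$ to (4.11), to get the first line below. Apply $X$ again, and use (4.3) and $d(d\omega)=0$, to get the second:
$$V'\Phi=-3\Phi_2+(2Y+I)\Phi,\qquad V\Phi_1=-3\Phi_2+2G\Phi_1-I\Phi,$$
$$V'\Phi_1=-2\Phi_3+2Y\Phi_1+\tfrac13PN,\qquad V\Phi_2=-\Phi_3+2G\Phi_2-I\Phi_1-\tfrac13PN.$$
Applying $[V,V']$ to $\Phi$ now gives
$$3\Phi^2+3G\Phi_2+(Y+2I+3P)N-15I\Phi_1-9\Phi_3=0. \tag{4.12}$$
Moreover, $\psi_p=F_p-c_p$ shows that
$$\pi:=I+P-2Y-\tfrac13G^2$$
equals $Cc_q-\frac13c_q^2-c_p$. Hence $\pi$ is independent of $q$.

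Take a valuation that is trivial on functions of $(t,x)$ and has $|\pi|\le1$. Give $G,Y,Y_1,I,\Phi,\Phi_1,\Phi_2$ the weights $1,2,3,2,3,4,5$. Let $\Lambda$ be the largest of the values $|f|^{1/\text{weight}}$ among them.

*Claim: if $\Lambda>1$, then $I,\Phi,\Phi_1,\Phi_2$ vanish after rescaling by $\Lambda$ and passing to the residue field.*

In this limit $P=0$. The limits of $G$, $\Phi$ and their derivatives define quadratic polynomials in a variable $x$, with $Y=G'$ and $I$ constant, and (4.12) holds identically in $x$. Its coefficients of $x^4$ and $x^2$ show that $\Phi$ is constant. Thus
$$\Phi^2+3I^2Y+6I^3=0.$$
If $I=0$ we are done. Otherwise $Y$ is constant, and $V$ applied to (4.12) gives, identically in $x$,
$$\Phi(93I+16Y)=3GI(5I+4Y).$$
If $Y\ne0$, this forces $4Y=-5I$ and $\Phi=0$, contradicting the previous equation. If $Y=0$, then $31\Phi=5GI$, while $G^2=3I$ because $\pi$ is bounded. This contradicts $\Phi^2=-6I^3$. The claim is proved.

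Next we show that $\pi_p=\pi_y=0$.

Suppose first that $\psi$ is transcendental over $\mathbb F(q)$. Take a valuation trivial on $\mathbb F(q)$ with $|\psi|>1$. Then $\pi$ and $X\pi$ are bounded, and
$$X^2\pi=\pi_p\psi+O(1),\qquad X^3\pi=\tfrac13\pi_pG\psi+O(\psi).$$
If $\Lambda>1$, the claim gives $|G|=\Lambda$, $Y\sim-G^2/6$ and $Y_1\sim G^3/18$. Then $X^2\pi\sim-G^4/18$ and $X^3\pi\sim G^5/54$. Their ratio is $-G/3$, whereas the display gives $G/3$. So $\Lambda\le1$, and all $X^n\pi$ are bounded. This gives $\pi_p=0$, and then $X^3\pi=\pi_y\psi+O(1)$ gives $\pi_y=0$.

Suppose instead that $\psi$ is algebraic, with a branch $\psi\sim gq^\alpha$ at $q=\infty$. There are three possibilities.

- *$\alpha>1$.* Then $|I|=|G|^2$ and $Y=O(G^2)$. Equations (4.11) and (4.12) give $\Phi_1=O(G^4)$ and $\Phi_2=O(G^5)$. Also $Y_1=O(G^3)$. For $\alpha\ge4/3$ this follows from $X\pi=O(q)$. For $\alpha<4/3$ it follows from the derivative of (4.12) along $X$, since $|N|=|G|^4$. So $\Lambda=|G|$, contradicting the claim.
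- *$\alpha=1$.* Then $|G|=1$, $Y=O(1)$ and $|\Phi|=|N|=|I|<1$. The same equations give $\Phi_1,\Phi_2=O(I)$ and $Y_1=O(1)$. So $X\pi$ and $X^2\pi$ are bounded, which forces $\pi_p=\pi_y=0$.
- *$\alpha<1$.* Then $G$ and $I$ tend to zero. Since $G=\psi_q$ has no term in $q^{-1}$, the series $Y=XG$ has no constant term. So $\pi=P$.

Thus $\pi=\pi(t,x)$. If $G$ were transcendental over the functions of $(t,x)$, we could take $|G|>1$. The claim would then give a non-zero polynomial solution of $2G'+G^2/3=0$, and there is none. So $G$ is algebraic over these functions, and $3I=VG=0$. This contradiction disposes of Case 1.

*Case 2: $a_y\ne0$.* Choose $x$ so that $P=0$, and then take $a$ as the coordinate $y$. By Lemma 4.1(a) the solutions are quartics in $x$. The Jacobi fields are $\psi$ times the quadratics, so $\psi$ is a quadratic in $x$. Let its roots be $x_1,x_2\in\mathbb P^1$. Then $\xi=\sum(x-x_i)^{-1}$. As $I\ne0$, some root $x_1$ varies with the solution. Let $n$ be its multiplicity.

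All Jacobi fields vanish to order $n$ at $x_1$. So there is a fixed function $g$ such that
$$y-g(x)=\alpha r^{n+1}+\beta r^{n+2}+\cdots,\qquad r=x-x_1.$$
We show that $g=0$.

The solutions are open parts of affine lines of quartics, with $\alpha$ as coordinate. On these lines $(x_1,\beta)$ is fixed if one root varies, and $(x_1,x_2)$ is fixed if both do. Normalise $\psi$ to be monic. Then all terms of (4.11) are rational in $\alpha$, and its two sides are proportional as polynomials in $x$.

If both roots vary, $I$ is a multiple of the difference between $1/\alpha$ and its analogue at $x_2$. The difference of the two coefficients is constant on each line. So the coefficient at $x_2$ does not vanish at $\alpha=0$. In every case the Jacobi field $\psi r^2$ preserves $x_1$ and $\alpha$ and changes $\beta$. Hence $\beta\ne0$ at a generic point of $\alpha=0$.

Near such a point, $Vx_1$ is a non-zero multiple of $r^2/\alpha$, and $V\alpha=(n+2)\beta\,Vx_1+O(1)$. Up to non-zero factors, the leading terms of $I$, $\Phi$, $V\Phi-2G\Phi$ and $N$ are therefore
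$$\alpha^{-1},\qquad r^2\alpha^{-3},\qquad r^4\alpha^{-5},\qquad r(ry'-4y)\alpha^{-3}.$$
Proportionality forces $y(x_1)=0$. So $g=0$.

If two distinct roots vary, then $y\propto\psi^2$ and $I=0$. If $n=2$, then $y=\alpha r^3+\beta r^4$. Taking $\psi=2r^2$, we find
$$Vr=\frac{r^2}{3\alpha},\qquad V\alpha=-2r-\frac{4\beta r^2}{3\alpha},\qquad V\beta=1.$$
Hence $\Phi\propto r(\alpha+\beta r)$ and $V\Phi-2G\Phi\propto r^2(\alpha+\beta r)^2$, with non-zero factors. But $N$ is divisible by $r^3$, so this case is impossible.

It remains that $x_2$ is fixed. Put it at infinity. Then $y=\alpha r^2+\beta r^3+\gamma r^4$, with $\gamma=\gamma(t)$. Taking $\psi=2r$, we find
$$Vr=-Vx_1=\frac{r^2}{2\alpha},\qquad V\alpha=-2r-\frac{3\beta r^2}{2\alpha},\qquad V\beta=1-\frac{2\gamma r^2}{\alpha}. \tag{4.13}$$
So $I=-1/(2\alpha)$ and $\Phi=-3r(\alpha+\beta r)/(4\alpha^3)$. The two sides of (4.11) are
$$-\frac{3r^2}{8\alpha^5}\big(9(\alpha+\beta r)^2-4\gamma\alpha r^2\big),\qquad \frac{9r^2}{4\alpha^3}\big((\alpha+\beta r)^2-\gamma\alpha r^2\big).$$
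Hence $\gamma=0$. The two sides scale as $\psi^3$ and $\psi^2$, so the true normalisation is $\psi=-\frac43\alpha^2r$. That is, $F=F_+$ and $c=pq/(3y)$.

Finally, by (2.4), $A-\mathcal H=\gamma_1r+\gamma_2r^2+\gamma_3r^3$, where the $\gamma_i$ are functions of $(t,x_1,\alpha,\beta)$. This expression is annihilated by (4.13). The coefficients of $r,r^2,r^3$ show that $\gamma_i$ is a polynomial of degree less than $i$ in $\beta$. Those of $r^4$ and $r^5$ then give
$$\gamma_1=2\alpha e,\qquad \gamma_2=3\beta e+\alpha(\mu+\tfrac12e_x),\qquad \gamma_3=\beta(\mu+\tfrac32e_x)-\tfrac12\alpha e_{xx},$$
where $e$ is quadratic and evaluated at $x_1$. This is (4.10). ∎

**Proposition 4.6.** *An exceptional system has only one reflection.*

*Proof.* Let $\tilde F$ define a reflection of (4.10). By Lemma 4.1(c) there is a coordinate $\tilde x(t,x)$ in which its $P$ vanishes. Use $\tilde x$ and $y\tilde x_x^2$ as new coordinates $x,y$. Then again $a=y$, and
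$$b_p=-\tfrac43p+\lambda(t,x)y+e(t,x).$$
Here $\lambda$ is a non-zero multiple of $\tilde x_{xx}$. If $\lambda=0$, then $e$ is still quadratic.

Linearising (2.4) shows that an operator with leading terms $y\partial_x^2+(b_p+2y\xi)\partial_x$ preserves the quadratics. It follows that
$$b_p+2y\xi+\tfrac12p=-\tfrac56p+2y\xi+\lambda y+e$$
is quadratic in $x$ along every solution.

Suppose $\tilde F$ is not affine in $q$. As in Case 2 above, some root $x_1$ of $\psi$ varies. The last expression has no pole there, so $y(x_1)=0$. Thus either $y=\alpha r^3+\beta r^4$, or $y=\alpha r^2+\beta r^3+\gamma r^4$ with $x_2=\infty$. In both cases the dependence on $\alpha$ and $\beta$ shows that $\lambda r^3$ is quadratic for every $x_1$. So $\lambda=0$. The coefficient of $r^3$ then excludes the first family, and gives $\gamma=0$ in the second. Therefore $\tilde F=F_\pm$.

For $\tilde F=F_-$, equation (2.5) requires
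$$(\xi_+-\xi_-)\psi_++(F_--F_+)\partial_q\psi_+=0,\qquad \xi_\pm=1/r_\pm.$$
At $p=0$, $y=1$ the left side equals $-2F_+^2/q$, which is not zero.

Now suppose $\tilde F$ is affine in $q$. Then the parts of $\psi$ that are odd and even under $r_+\leftrightarrow r_-$ each satisfy (2.5). Write $X\mathcal H=\theta\mathcal H$. The odd part is a multiple of $\mathcal H^{3/2}/y$. So $\theta$ is independent of $q$, and
$$\frac32\theta-\frac py=\xi=\frac13\Big(\theta+\frac p{3y}\Big).$$
Hence $\theta=20p/(21y)$, and the even part is $-8p\mathcal H/(21y)$. Its logarithmic derivative along $X$ contains $q/p$, so it cannot equal $\xi$. ∎

## 5. The classification and the algorithm

We say that a quadratic system has *index* $\nu$ if, in suitable point coordinates,
$$a=n(t,x,y)\,p,\qquad \bar B=(1+\nu)\,n(t,x,y).$$
This is type (I) with $\ell=s$. The index is an invariant of the system.

**Theorem 5.1.** *The system (2.1) is flat if and only if one of the following holds.*

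[i] *It is terminal.*

[ii] *It has integer index $\nu\ne0,-1$, and the following alternating sequence of moves exists: $2\nu-1$ moves beginning with a reflection if $\nu>0$, or $2|\nu|-2$ moves beginning with a switch if $\nu<0$.*

[iii] *It is the reflection of a terminal system of type (II) with $\ell=\alpha s^2+\gamma s$, $\alpha\gamma\ne0$, or it is the switch of such a reflection.*

[iv] *It is exceptional.*

*It then has a flat output of order at most $0$, $2|\nu|$, $2$ or $1$ respectively. At each stage of the shortest reduction to a terminal system, the reflection used is the only one available.*

*Proof.* By (4.8), a reflection along a quadratic $F$ replaces $\nu$ by $-\nu$. A system of index $\nu$ has $\tilde p=\nu p/(1+\nu)$. It is terminal exactly when $\nu=0$ or $-1$. Otherwise, by (2.2), its switch has index $-1-\nu$.

Systems of integer index are not resonant, so Proposition 4.4 applies to them. Thus the sequence in [ii] ends at index $-1$. It follows that each of [i]–[iv] implies flatness with the stated order.

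Conversely, let $\Sigma$ be flat and not terminal. By Theorem 3.1 there is a shortest sequence of moves $\Sigma_0,\Sigma_1,\dots,\Sigma_n=\Sigma$ with $\Sigma_0$ terminal. The first move is a reflection, since switches join only non-terminal systems. By Proposition 4.4, $\Sigma_0$ has data $(\ell,\nu)$. By (4.8), $\tilde p$ is independent of $p$ only in the following cases, up to $s\mapsto1/s$ in type (II).

1. *Type (I), $\ell=1$, $\nu=0$.* By Proposition 4.5, $\Sigma_1$ is exceptional. It is not quadratic, and by Proposition 4.6 it has no other reflection. So $n=1$, and [iv] holds.

2. *Type (II), $\ell=s$, $\nu=\pm1$.* By Lemma 4.1(d), $\Sigma_1$ is terminal. This contradicts minimality.

3. *Type (I) with $\ell=s$, or type (II) with $\ell$ even, and $\nu=0$.* There is no resonance, so $\Sigma_1$ is again terminal.

4. *Type (II), $\ell=\alpha s^2+\gamma s$, $\alpha\gamma\ne0$, $\nu=\gamma$.* Then $\Sigma_1$ is quadratic and not resonant, so it has no other reflection. It has $\tilde p=-\gamma s/\alpha$. Its switch therefore has $a\,dp=(\alpha'+\gamma'/p)\,dp$ with $\alpha'\gamma'\ne0$. This form is of neither type, so the switch has no reflection. Hence $n\le2$, and [iii] holds.

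5. *Index $-1$.* By induction, every $\Sigma_i$ is quadratic, has integer index, and has at most one reflection. So the moves alternate, and the indices are $-1,1,-2,2,-3,\dots$. Thus [ii] holds.

The uniqueness assertion was established in each case along the way. ∎

We use two results of Seidenberg [18]. First, differential elimination is effective for systems of algebraic partial differential equations and inequations. Second, such a system with meromorphic coefficients is solvable in a differential extension field if and only if it has a meromorphic solution on some open set.

**Theorem 5.2.** *Consider systems with two independent controls that are affine with four states, or arbitrary with three states, and whose right-hand sides are rational functions over $\mathbb Q$. There is an algorithm that decides whether such a system is flat on some open set, over $\mathbb C$ or over $\mathbb R$.*

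*Proof.* For three states, first decide whether the velocity surfaces are ruled, by quantifier elimination over $\mathbb C$ or $\mathbb R$. If they are, pass to four states. The coefficients are then algebraic functions.

The existence of coordinates exhibiting a constant index $\nu$ is an algebraic differential system with parameter $\nu$. So elimination determines whether there is an integer index, and finds its value. By Lemma 2.1 and Theorem 5.1, we then have a computable bound on the order of some flat output, if one exists. The constructions also bound the number of derivatives needed to recover the state. With these bounds fixed, flatness is a finite system of algebraic differential equations and inequations in $z_1,z_2$. This decides the complex case.

A real flat output is also a complex one. Conversely, let a real four-state system be flat over $\mathbb C$. The constructions of Lemma 2.1 are valid over $\mathbb R$. In the case (2.1), the line field of each reflection in Theorem 5.1 is the unique solution of an algebraic differential system. It is therefore defined over the differential field of the coefficients, as is each switch. So the whole reduction is real at generic real points, and Lemma 2.2 gives a real flat output. ∎

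**Algorithm Flat**

INPUT: A system $\Sigma(A,B)$ with algebraic coefficients.

1. If $\Sigma$ is terminal, go to step 5.
2. If $A$ is not fractional linear in $q$, return *not flat*.
3. Put $n=|\nu|$ if $\Sigma$ has an integer index $\nu$, and $n=1$ otherwise.
4. By elimination, seek an alternating sequence of at most $2n$ moves ending at a terminal system. If there is none, return *not flat*.
5. Find $(x,h)$ for the terminal system as in Lemma 2.2, and express them in the original variables.

OUTPUT: A flat output, or the answer *not flat*.

First integrals are needed only to write down the flat output. The decision requires no integration.

## 6. Examples and applications

*Example 6.1.* Consider
$$\dot y=p\dot x+pq,\qquad \dot p=q\dot x+(1+\nu)q^2,$$
with $\nu$ constant. This system has index $\nu$. For $\nu\ne0$, the function $F=0$ defines a reflection. Up to a rescaling of $t$, both moves preserve the family. By Theorem 5.1, the system is flat exactly when $\nu\in\mathbb Z$.

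For a positive integer $\nu$, the shortest reduction has $2\nu-1$ moves. By Theorem 3.1, the state then has $z$-order at least $2\nu-1$ for every flat output $z$. So the bound in the algorithm cannot be replaced by a constant. The conjecture of [2] would give a bound independent of $\nu$, so it is false.

*Example 6.2.* Among the test equations in [2] are
$$\dot p=y+(\dot y-p\dot x)\big(\dot y-(p-1)\dot x\big),\qquad \dot p=y+(\dot y-p\dot x)^2\dot x,$$
for which that paper excludes only low orders. The first is $\Sigma(q,\,y+q^2)$. It is quadratic with $a=1$ and $\tilde p=p-1$, so it lies in none of the classes [i]–[iv]. The second is $\Sigma(\sqrt q,\,y)$, and it fails step 2. Neither equation is flat at any order.

*Example 6.3.* The simplest exceptional system is
$$\dot y=p\dot x+\mathcal H,\qquad \dot p=q\dot x+\frac{4\mathcal H}{r},\qquad qr^2-4pr+6y=0.$$
Its reflection is the terminal system $\dot y=p\dot x+\mathcal H$, $\dot p=q\dot x$. The reflection exists because the diffusion equation $y_t=yy_{xx}-\frac23y_x^2$ preserves the cubics with a double root. Polynomial solutions of equations of this kind are treated in [10].
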